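\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}[1]{\langle #1\rangle}

\title{A short proof that the Brownian sphere has no geodesic hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $3^+$-hub is a point from which three geodesics leave in such a way that any
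two of them together form a geodesic. Mourichoux showed that the Brownian sphere
has no such point. We give a shorter proof, made of a planarity argument and of
one computation with a Poisson point measure. It does not use the strong
confluence of geodesics.
\end{abstract}

\section{Introduction}

Large uniform quadrangulations, suitably rescaled, converge to a random compact
metric space $(\cS,D)$ called the Brownian sphere \cite{LG13,Mie13}. This space
carries a volume measure $\mu$, and a point sampled from $\mu$ is called typical.
Geodesics towards a typical point merge with each other \cite{LG10}, so that
$\cS$ contains many tripods made of geodesics. This note is about whether such a
tripod can be isometrically embedded.

By a geodesic in a metric space $E$, we mean an isometric map from a compact
interval into $E$. Following Blanc, Curien and Kahn \cite{BCK}, we call $x\in E$
a \textbf{$k^+$-hub} when one can find geodesics $\gamma_i:[0,\tau_i]\to E$, with
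$\tau_i>0$ and $1\le i\le k$, such that:
\begin{itemize}
\item they all start from $x$, and no two of them have another common point;
\item for $i\neq j$, the time reversal of $\gamma_i$ followed by $\gamma_j$ is a
geodesic.
\end{itemize}
These paths are the \textbf{arms} of the hub, and a $k$-hub is a $k^+$-hub which
is not a $(k+1)^+$-hub. We give a new proof of the following result, predicted in
\cite{BCK} and established by Mourichoux \cite{Mou}.

\begin{theorem}\label{hub}
With probability one, the Brownian sphere contains no $3^+$-hub, and hence no
$k$-hub with $k\ge3$.
\end{theorem}

Dropping the second condition above gives the notion of a geodesic star. Stars
with $k\le 4$ arms do exist in $\cS$, and they form a set of dimension $5-k$
\cite{MQ,LG22}. Hubs with three and four arms exist in the planar Poisson roads
metric \cite{BCK}.

The proof in \cite{Mou} first moves the ends of the three arms to typical points,
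using the approximation theorem that Miller and Qian derive from strong
confluence \cite[Theorem 1.7]{MQ}. Bismut's decomposition then brings the problem
to the apex of a Brownian slice, which is studied with a Bessel spine
decomposition, the Kochen--Stone lemma and a $0$--$1$ law. None of these tools
appears below. We do keep two ideas from \cite{Mou}: to look at the local minimum
of the labels where two geodesics merge, and to bypass it through a nearby
ancestor. In particular, the bottlenecks of Section~\ref{sec:neck} are a version
of the events $E_n$ of \cite[Section 3.3]{Mou}.

Our argument runs as follows.
\begin{itemize}
\item We show deterministically that hubs are ruled out by two properties of
geodesics towards the points of a dense set. The mechanism is to reroute a
geodesic where it crosses another one, a familiar device in planar geometry (see
for instance \cite{AKM,MQ}).
\item We check these properties at typical points. They follow from Le Gall's
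description of geodesics \cite{LG10}, once we know that local minima of the
labels can be bypassed.
\item We construct the bypasses. This takes scaling and one application of the
special Markov property, at a fixed level.
\end{itemize}

Section~\ref{sec:prelim} states the classical facts that we use, and
Section~\ref{sec:proof} carries out the three steps. In Section~\ref{sec:align},
we recover the alignment property that \cite{Mou} deduces from
Theorem~\ref{hub}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Snake trajectories}

Given $\sigma>0$, let $\T$ be the oriented circle obtained by gluing the ends of
$[0,\sigma]$, and let $[s,t]$ be the closed arc from $s$ to $t$. For a continuous
function $f$ on $\T$, set
\[
d_f(s,t)=f_s+f_t-2\max\Big(\min_{[s,t]}f,\ \min_{[t,s]}f\Big),
\]
and write $s\sim_f t$ when $d_f(s,t)=0$. This is an equivalence relation.

We view a snake trajectory as a pair $\omega=(\zeta,Z)$ of continuous functions
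on $\T$ vanishing at $0$, such that $\zeta\ge0$ and $Z_s=Z_t$ whenever
$s\sim_\zeta t$. The lifetime $\zeta$ codes the tree $\T/\!\sim_\zeta$, rooted at
the class of $0$, and $Z$ assigns labels to its points. We put
\[
Z_*=\min Z,\qquad H=H(\omega)=-Z_*.
\]
An interval $[\alpha,\beta]\subset[0,\sigma]$ with $\alpha<\beta$ is a
\textbf{subtree interval} if
$\zeta_\alpha=\zeta_\beta=\min_{[\alpha,\beta]}\zeta$. It defines a
\textbf{subtrajectory}
$(\zeta_{\alpha+u}-\zeta_\alpha,\,Z_{\alpha+u}-Z_\alpha)_{0\le u\le\beta-\alpha}$,
which is again a snake trajectory.

\subsection{The Brownian snake}\label{sec:snake}

Under the excursion measure $\N_0$ of the Brownian snake, $\zeta$ follows It\^o's
measure of positive Brownian excursions, with $\N_0(\max\zeta>\eta)=1/(2\eta)$.
Given $\zeta$, the process $Z$ is centered Gaussian, and the covariance of $Z_s$
and $Z_t$ is $\min_{[s,t]}\zeta$ for $0\le s\le t\le\sigma$. In particular, the
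labels along the ancestral line of the time $\sigma/2$ form a Brownian motion
started from $0$. Thus $Z$ takes negative values at arbitrarily small times, so
that $H>0$ and $0$ is not a local minimum of $Z$.

We refer to \cite{LG99} and \cite[Section 2.3]{LG22} for the next two properties.
First, $\N_0(H>h)=3/(2h^2)$ for $h>0$. Second, multiplying times, lifetimes and
labels by $\lambda^2$, $\lambda$ and $\sqrt\lambda$ respectively maps $\N_0$ to
$\lambda\N_0$. Define the probability measure
\[
\P=\N_0(\,\cdot\mid H>1).
\]
If $A$ is a scale invariant event, then $\N_0(A,\,H>h)=h^{-2}\,\N_0(A,\,H>1)$,
that is,
\begin{equation}\label{scaling}
\N_0(A,\ H\in dh)=\P(A)\,\frac{3\,dh}{h^3}.
\end{equation}
In particular, $A$ is independent of $H$ under $\P$.

Let $(\alpha_i,\beta_i)$, $i\in I$, be the connected components of the set of
times that have a strict ancestor with label $-1$. Each $[\alpha_i,\beta_i]$ is a
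subtree interval with $Z_{\alpha_i}=-1$, and $Z\ge-1$ outside these components.
Let $\omega^i$ be the corresponding subtrajectories. The \textbf{special Markov
property} \cite[Proposition 13]{ALG} says that under $\P$ there is a random
variable $Y>0$, the exit measure at level $-1$, such that
\begin{equation}\label{markov}
\text{given $Y$,}\quad\sum_{i\in I}\delta_{\omega^i}\quad
\text{is a Poisson point measure with intensity }Y\,\N_0.
\end{equation}

\subsection{The Brownian sphere}

Let $D$ be the largest pseudo-distance on $\T$ such that $D\le d_Z$, and
$D(s,t)=0$ whenever $s\sim_\zeta t$. Let $\cS=\T/\{D=0\}$, and let
$\bp:\T\to\cS$ be the projection, which is continuous. The image $\mu$ of
Lebesgue measure under $\bp$ has full support. The Brownian sphere is $(\cS,D)$
under $\N_0^{(1)}=\N_0(\,\cdot\mid\sigma=1)$. A scale invariant property holds
$\N_0^{(1)}$-a.s.\ if and only if it holds $\N_0$-a.e., and we then say that it
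holds almost surely.

Since $|Z_s-Z_t|\le D(s,t)\le d_Z(s,t)$, we may set $\ell_x=Z_s$ for $x=\bp(s)$.
If $s_*$ is a time at which $Z$ is minimal and $x_*=\bp(s_*)$, the same bounds
give
\begin{equation}\label{dist}
D(x,x_*)=\ell_x-Z_*\qquad\text{for all }x\in\cS.
\end{equation}
We use the following classical results. The first four hold almost surely.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:sphere} $\cS$ is a geodesic space homeomorphic to the
two-dimensional sphere \cite{LG07,LGP}.
\item\label{F:classes} $D(s,t)=0$ if and only if $s\sim_\zeta t$ or $s\sim_Z t$
\cite[Theorem 3.4]{LG07}. For every time, at least one of its two classes is a
singleton \cite[Lemma 3.2]{LGP}.
\item\label{F:minima} $Z$ takes distinct values at distinct local minima
\cite[Lemma 3.1]{LGP}. In particular, $s_*$ is unique.
\item\label{F:simple} Every geodesic to $x_*$ is simple \cite[Section 7]{LG10}.
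This means that it starts at some $\bp(s)$ and that, for $Z_*\le\ell\le Z_s$, its
point with label $\ell$ is $\bp(s')$, where $s'$ is the first time from $s$
onwards at which $Z$ equals $\ell$.
\item\label{F:reroot} Under $\N_0^{(1)}$, if $z$ is sampled from $\mu$, the
pointed spaces $(\cS,D,z)$ and $(\cS,D,x_*)$ have the same law
\cite[Theorem 8.1]{LG10}.
\end{enumerate}

The following statement of \cite{Mou} will come as a by-product.

\begin{proposition}\label{alignment}
Almost surely, whenever $D(s,t)=d_Z(s,t)$, one of the points $\bp(s)$, $\bp(t)$
lies on a geodesic from the other one to $x_*$.
\end{proposition}

\section{Proof of Theorem \ref{hub}}\label{sec:proof}

\subsection{Moving around a hub}

This subsection is deterministic. In a geodesic space $(E,d)$, we write
$\al{y_1,\dots,y_n}$ to say that these points lie in this order on a geodesic,
that is, $d(y_1,y_n)=\sum_{i<n} d(y_i,y_{i+1})$. Such a relation is preserved if
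we reverse the list, delete a point, or insert between $y_i$ and $y_{i+1}$ a
point $w$ such that $\al{y_i,w,y_{i+1}}$.

\begin{definition}
A point $z\in E$ is \textbf{regular} if the following hold whenever $a,b,c,z$ are
four distinct points.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\al{a,c,z}$ and $\al{b,c,z}$, then $d(a,b)<d(a,c)+d(c,b)$.
\item\label{R2} If $\al{a,b,c,z}$, then $\al{v,c,z}$ for every $v$ in some
neighborhood of $b$.
\end{enumerate}
\end{definition}

Property \ref{R1} forbids a hub with an arm leading to $z$. Property \ref{R2} is
a weak form of confluence towards $z$ (compare \cite[Proposition 12]{AKM}).

\begin{proposition}\label{deterministic}
Let $E$ be a geodesic space homeomorphic to the two-dimensional sphere. If
regular points are dense in $E$, then $E$ has no $3^+$-hub.
\end{proposition}

\begin{proof}
Suppose that $x$ is a hub with arms $\gamma_1,\gamma_2,\gamma_3$. The two arms
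other than $\gamma_j$ form a simple arc $A_j$ through $x$. By the Schoenflies
theorem for arcs \cite[Chapters 9--10]{Moise}, there are an open neighborhood
$V_j$ of $x$ and a homeomorphism from $V_j$ onto $\R^2$ that maps $A_j\cap V_j$
onto a line. Choose $\delta>0$, smaller than the lengths of the arms, such that
the open ball $B(x,3\delta)$ lies in $V_1\cap V_2\cap V_3$. Set
\[
a_i=\gamma_i(\delta),\qquad b_i=\gamma_i(\delta/2),\qquad c=\gamma_1(\delta/4).
\]
We claim that
\begin{equation}\label{cross}
\text{for $i\ne j$, every neighborhood of $b_i$ contains a regular point
$z\neq x$ with $\al{a_j,x,z}$.}
\end{equation}
Indeed, the connected set $\gamma_j((0,\delta])$ lies in one of the two
components of $V_j\setminus A_j$. The point $b_i\in A_j$ is in the closure of the
other component, so we can choose a regular point $z\in B(x,\delta)$ in that
other component, as close to $b_i$ as we wish. A geodesic from $a_j$ to $z$ has
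length less than $2\delta$. It therefore stays in $V_j$, and meets $A_j$ at some
point $y$. We have $\al{a_j,y,z}$, and also $\al{a_j,x,y}$ because $x$ is a hub.
Hence $\al{a_j,x,z}$.

We now apply \eqref{cross} once for each arm.

First, take a regular point $z_1\neq x$ with $\al{a_1,x,z_1}$, so that
$\al{a_1,b_1,c,x,z_1}$. By \ref{R2}, there is a neighborhood $U_1$ of $b_1$ whose
points $v$ satisfy $\al{v,c,z_1}$. Inserting $x$ and deleting $z_1$, we get
\[
\al{v,c,x}\qquad\text{for all }v\in U_1.
\]
Next, take a regular point $z_2\in U_1\setminus\{x\}$ with $\al{a_2,x,z_2}$. Since
$\al{x,c,z_2}$, we have $\al{a_2,b_2,x,c,z_2}$. By \ref{R2}, there is a
neighborhood $U_2$ of $b_2$ whose points $v$ satisfy $\al{v,x,z_2}$. Inserting
$c$ and deleting $z_2$, we get
\[
\al{v,x,c}\qquad\text{for all }v\in U_2.
\]
Finally, take a regular point $z_3\in U_2\setminus\{x\}$ with $\al{a_3,x,z_3}$.
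We also have $\al{c,x,z_3}$, so \ref{R1} gives $d(a_3,c)<d(a_3,x)+d(x,c)$. This
is impossible, since $\gamma_3$ and $\gamma_1$ together form a geodesic.
\end{proof}

\subsection{Typical points are regular}

The probabilistic content of the theorem is the following strict inequality,
which we prove in Section~\ref{sec:neck}.

\begin{proposition}\label{shortcut}
Almost surely, for every arc $[s,t]$ such that $m=\min_{[s,t]}Z$ satisfies
$Z_*<m<\min(Z_s,Z_t)$, we have
\[
D(s,t)<Z_s+Z_t-2m.
\]
\end{proposition}

To use it, we describe the points from which a geodesic to $x_*$ passes through a
given point.

\begin{lemma}\label{shadow}
Almost surely, the following holds for every $y\ne x_*$ such that
$\al{a,y,x_*}$ for some $a\neq y$. The set $\bp^{-1}(y)$ lies in a single
connected component $J_y$ of $\{Z\ge\ell_y\}$, and
\[
\{v\in\cS:\al{v,y,x_*}\}=\bp(J_y).
\]
\end{lemma}

\begin{proof}
Take any $a\ne y$ with $\al{a,y,x_*}$. Then $Z_*<\ell_y<\ell_a$ by \eqref{dist}.
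By \ref{F:simple}, we can write $a=\bp(s)$ and $y=\bp(s')$, where $s'$ is the
first time after $s$ with label $\ell_y$. The last time before $s$ with this
label is distinct from $s'$ and $\sim_Z$-equivalent to it. By \ref{F:classes},
$\bp^{-1}(y)$ is therefore the $\sim_Z$-class of $s'$. This class lies in the
component $J_y$ of $\{Z\ge\ell_y\}$ that contains $s'$. So $J_y$ does not depend
on $a$, and $a\in\bp(J_y)$ because $s\in J_y$.

Conversely, if $t\in J_y$, then $D(t,s')\le d_Z(t,s')=Z_t-\ell_y$, which by
\eqref{dist} gives $\al{\bp(t),y,x_*}$.
\end{proof}

\begin{proposition}\label{regular}
Almost surely, $x_*$ is regular.
\end{proposition}

\begin{proof}
Let $a,b,c,x_*$ be distinct.

Suppose that $\al{a,c,x_*}$ and $\al{b,c,x_*}$. By Lemma~\ref{shadow}, and up to
exchanging $a$ and $b$, we have $a=\bp(s)$ and $b=\bp(t)$ for an arc
$[s,t]\subset J_c$. By \eqref{dist}, we have $\min(Z_s,Z_t)>\ell_c>Z_*$ and
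\[
D(a,c)+D(c,b)=Z_s+Z_t-2\ell_c.
\]
The distance $D(a,b)$ is strictly smaller. This follows from $D\le d_Z$ if
$\min_{[s,t]}Z>\ell_c$, and from Proposition~\ref{shortcut} if
$\min_{[s,t]}Z=\ell_c$. Thus \ref{R1} holds.

Suppose now that $\al{a,b,c,x_*}$. Lemma~\ref{shadow} applies to both $b$ and
$c$. Since $\ell_b>\ell_c$, the arc $J_b$ lies in a component $O$ of the open set
$\{Z>\ell_c\}$. Since $b\in\bp(J_c)$, the arc $J_b$ meets $J_c$, so that
$O\subset J_c$. The compact set $\bp(\T\setminus O)$ does not contain $b$,
because $\bp^{-1}(b)\subset J_b$. Its complement is thus a neighborhood of $b$
contained in $\bp(J_c)$, which gives \ref{R2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hub}]
Under $\N_0^{(1)}$, sample points $z_1,z_2,\dots$ independently from $\mu$. They
are almost surely dense. By Proposition~\ref{regular} and \ref{F:reroot}, they
are almost surely all regular. (There is no measurability issue here: the spaces
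$(\cS,D,x_*)$ built from a Borel set of trajectories of full measure form an
analytic set of full measure for the pointed Gromov--Hausdorff topology.) We
conclude with \ref{F:sphere} and Proposition~\ref{deterministic}.
\end{proof}

\subsection{Bottlenecks near a minimum}\label{sec:neck}

It remains to prove Proposition~\ref{shortcut}. We call a subtree interval
$[\alpha,\beta]$ a \textbf{bottleneck of height $h$} if
\[
Z_\alpha=Z_*+h\qquad\text{and}\qquad
Z>Z_*+\frac h2\quad\text{on }[0,\alpha]\cup[\beta,\sigma].
\]
This forces $h>0$. For example, $[0,\sigma]$ is a bottleneck of height $H$. Let
$\Delta=\Delta(\omega)$ be the infimum of the heights of the bottlenecks of
$\omega$. It is measurable, as each set $\{\Delta<\eta\}$ is a countable union of
closed sets, and the ratio $\Delta/H$ is scale invariant.

\begin{lemma}\label{neck}
We have $\Delta=0$, $\N_0$-almost everywhere.
\end{lemma}

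\begin{proof}
By \eqref{scaling}, it is enough to show that $p=\P(\Delta>0)$ vanishes. Recall
the subtrajectories $\omega^i$ from \eqref{markov}, and note that
$H=1+\max_iH(\omega^i)$ under $\P$. For $\eps>0$, let $G_\eps$ be the event that
some index $i$, necessarily unique, satisfies
\[
H(\omega^i)\le2\eps,\qquad \Delta(\omega^i)>0,\qquad
H(\omega^j)<\tfrac12H(\omega^i)\ \text{ for all }j\ne i.
\]
By \eqref{markov}, the Palm formula and \eqref{scaling},
\begin{equation}\label{poisson}
\P(G_\eps)=\E\left[\int_0^{2\eps}p\,\frac{3Y}{h^3}\,e^{-6Y/h^2}\,dh\right]
=\frac p4\,\E\left[e^{-3Y/(2\eps^2)}\right]
=\frac p4\,\P(H\le1+\eps).
\end{equation}
The last equality holds because $H\le 1+\eps$ exactly when no atom satisfies
$H(\omega^j)>\eps$.

Suppose that $G_\eps$ occurs, and write $h=H(\omega^i)$. Then $Z_*=-1-h$, and
$Z>-1-h/2$ outside $(\alpha_i,\beta_i)$. Hence $[\alpha_i,\beta_i]$ is a
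bottleneck of height $h$, and $\Delta\le h\le 2\eps H$. Moreover, a bottleneck of
$\omega$ of height less than $h/2$ has both its endpoints in
$(\alpha_i,\beta_i)$, so it yields a bottleneck of $\omega^i$ of the same height.
Hence $\Delta\ge\min(h/2,\Delta(\omega^i))>0$. We have shown that
\[
G_\eps\subset\{0<\Delta/H\le2\eps\}\cap\{H\le1+2\eps\}.
\]
The two events on the right are independent under $\P$, by \eqref{scaling}.
Together with \eqref{poisson}, this gives
\[
\P(0<\Delta/H\le2\eps)\ \ge\ \frac p4\cdot
\frac{\P(H\le1+\eps)}{\P(H\le1+2\eps)}
=\frac p4\cdot\frac{1-(1+\eps)^{-2}}{1-(1+2\eps)^{-2}}.
\]
As $\eps\to0$, the left-hand side tends to $0$ and the right-hand side tends to
$p/8$. Thus $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shortcut}]
We work under $\N_0$. Fix $q,\eta>0$, and consider the successive excursions of
$\zeta$ above level $q$ that reach $q+\eta$. Conditionally on its existence, the
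$n$-th one defines a subtrajectory with law
$\N_0(\,\cdot\mid\max\zeta>\eta)$. This follows from the strong Markov property
of $\zeta$ and the form of the covariance of $Z$. By Lemma~\ref{neck}, almost
everywhere, every excursion of $\zeta$ above a positive rational level therefore
defines a subtrajectory with $\Delta=0$.

Let $[s,t]$ and $m$ be as in the statement. By \ref{F:minima}, there is a unique
$r\in[s,t]$ with $Z_r=m$. It is a local minimum of $Z$, so $r\neq0$ (see
Section~\ref{sec:snake}). Since $m>Z_*$, the first time after $t$ with label $m$
is distinct from $r$ and $\sim_Z$-equivalent to it. By \ref{F:classes}, the
$\sim_\zeta$-class of $r$ is then $\{r\}$. It follows that $\zeta$ takes values
smaller than $\zeta_r$ arbitrarily close to $r$, on both sides of $r$.

For a rational $q<\zeta_r$ close enough to $\zeta_r$, the excursion interval
$[\alpha_0,\beta_0]$ of $\zeta$ above $q$ that contains $r$ is thus included in
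$[s,t]$. Let $m'>m$ be the minimum of $Z$ on $[s,\alpha_0]\cup[\beta_0,t]$. The
subtrajectory defined by $[\alpha_0,\beta_0]$ attains its minimum at $r$, and it
has a bottleneck of height $h<2(m'-m)$. This gives a subtree interval
$[\alpha,\beta]\subset[\alpha_0,\beta_0]$ such that
\[
Z_\alpha=Z_\beta=m+h\qquad\text{and}\qquad
Z>m+\frac h2\quad\text{on }[s,\alpha]\cup[\beta,t].
\]
Since $D(\alpha,\beta)=0$, we obtain
\begin{align*}
D(s,t)\le d_Z(s,\alpha)+d_Z(\beta,t)
&<Z_s+Z_t+2(m+h)-4\Big(m+\frac h2\Big)\\
&=Z_s+Z_t-2m.\qedhere
\end{align*}
\end{proof}

\section{Proof of Proposition \ref{alignment}}\label{sec:align}

\begin{proof}[Proof of Proposition \ref{alignment}]
Let $s\neq t$ satisfy $D(s,t)=d_Z(s,t)=Z_s+Z_t-2m$, where $m$ is the larger of
the minima of $Z$ on $[s,t]$ and on $[t,s]$. If we had $m<\min(Z_s,Z_t)$, then
$s_*$ would lie in only one of these two arcs, so that $m>Z_*$. This contradicts
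Proposition~\ref{shortcut}. Hence $m=\min(Z_s,Z_t)$ and $D(s,t)=|Z_s-Z_t|$, and
the result follows from \eqref{dist}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALG} C.~Abraham and J.-F.~Le~Gall. Excursion theory for Brownian motion
indexed by the Brownian tree. \emph{J. Eur. Math. Soc.} 20 (2018), 2951--3016.

\bibitem{AKM} O.~Angel, B.~Kolesnik and G.~Miermont. Stability of geodesics in
the Brownian map. \emph{Ann. Probab.} 45 (2017), 3451--3479.

\bibitem{BCK} G.~Blanc, N.~Curien and J.~Kahn. Geodesics in planar Poisson roads
random metric. arXiv:2407.07887.

\bibitem{LG99} J.-F.~Le~Gall. \emph{Spatial Branching Processes, Random Snakes
and Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{LG07} J.-F.~Le~Gall. The topological structure of scaling limits of
large planar maps. \emph{Invent. Math.} 169 (2007), 621--670.

\bibitem{LG10} J.-F.~Le~Gall. Geodesics in large planar maps and in the Brownian
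map. \emph{Acta Math.} 205 (2010), 287--360.

\bibitem{LG13} J.-F.~Le~Gall. Uniqueness and universality of the Brownian map.
\emph{Ann. Probab.} 41 (2013), 2880--2960.

\bibitem{LG22} J.-F.~Le~Gall. Geodesic stars in random geometry. \emph{Ann.
Probab.} 50 (2022), 1013--1058.

\bibitem{LGP} J.-F.~Le~Gall and F.~Paulin. Scaling limits of bipartite planar
maps are homeomorphic to the $2$-sphere. \emph{Geom. Funct. Anal.} 18 (2008),
893--918.

\bibitem{Mie13} G.~Miermont. The Brownian map is the scaling limit of uniform
random plane quadrangulations. \emph{Acta Math.} 210 (2013), 319--401.

\bibitem{MQ} J.~Miller and W.~Qian. Geodesics in the Brownian map: strong
confluence and geometric structure. arXiv:2008.02242.

\bibitem{Moise} E.~E.~Moise. \emph{Geometric Topology in Dimensions 2 and 3}.
Springer, 1977.

\bibitem{Mou} M.~Mourichoux. There are no geodesic hubs in the Brownian sphere.
arXiv:2501.02571.

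\end{thebibliography}
\end{document}
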